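\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
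\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{An integral $R=\mathbf T$ theorem for Klingen Eisenstein congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a newform of level one and weight $k$, and let $\ell\geq 2k-1$ be a prime such that $\ov\rho_\phi$ is absolutely irreducible over $\Q(\zeta_\ell)$. We prove that the Hecke algebra of level one Siegel modular forms of weight $k$, localized at the Klingen Eisenstein series of $\phi$, is the ring of traces of the universal symplectic Fontaine-Laffaille lift of $\ov\rho_\phi\oplus\ov\rho_\phi(k-2)$. We assume no bound on any Selmer group, and we do not assume that a congruent cusp form exists. We then determine when the deformation ring of a non-split extension is the cuspidal Hecke algebra. Finally we show that the index of the Eisenstein ideal equals the order of $H^1_f(\Q,\ad^0\rho_\phi(2-k)\otimes\Q_\ell/\Z_\ell)$, and we count the generators of this ideal when $\phi$ is congruent to no other newform of its weight and level.
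\end{abstract}

\maketitle

\section{Introduction}

Since the work of Ribet \cite{Ribet}, congruences between Eisenstein series and cusp forms have been a main source of elements in Selmer groups. One may ask whether they account for all of the Galois theory, that is, whether the Hecke algebra at an Eisenstein maximal ideal is a deformation ring. Theorems giving an isomorphism $R\cong\T$, such as those of \cite{SW97, Calegari, BK13, WWE20}, typically require certain Selmer groups to be cyclic or otherwise small. The theorems of \cite{SW99, Pan, DT} in rank two, and of \cite{ANT} in higher rank, allow large Selmer groups, but their conclusion is the modularity of points in characteristic zero. The last of these also requires each residual constituent to be conjugate self-dual.

For Klingen Eisenstein series the two residual constituents are interchanged by duality. Let $\phi$ be a newform of level one and weight $k$, and let $E^{2,1}_\phi$ be its Klingen Eisenstein series on $\Sp_4$. Suppose that $\ell>4k-5$ and that $\ov\rho_\phi$ is irreducible. Building on work of Akers \cite{Akers}, Berger, Brown and Klosin \cite[Theorem 6.20]{BBK} proved that the Fontaine-Laffaille deformation ring of a non-split extension of $\ov\rho_\phi(k-2)$ by $\ov\rho_\phi$ is the coefficient ring $\Oo$. They assume that
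\begin{enumerate}[(a)]
\item some cusp form of level one is congruent to $E^{2,1}_\phi$;
\item the Bloch-Kato Selmer group of $\ad^0\rho_\phi(2-k)$ has length one;
\item $H^1_f(\Q,\ad^0\ov\rho_\phi)=0$;
\item $H^1_f(\Q,\ad\ov\rho_\phi(k-2))$ is cyclic.
\end{enumerate}
These hypotheses leave room for only one cusp form.

In this paper we treat symplectic deformations without any of (a)--(d), and for $\ell\geq2k-1$ (see Assumption \ref{ass}). Let $R$ be the ring generated by the traces of the universal symplectic Fontaine-Laffaille lift of $\ov\rho_\phi\oplus\ov\rho_\phi(k-2)$ unramified outside $\ell$. Let $\T$ be the Hecke algebra of $M_k(\Sp_4(\Z))$ localized at $E^{2,1}_\phi$, and $\T^0$ its cuspidal quotient. Our main result is that
$$R\cong\T$$
(Theorem \ref{main}). This is an isomorphism of $\Oo$-algebras, with no passage to a reduced or torsion-free quotient, and $\phi$ need not be ordinary. It implies that (a) holds if and only if $H^1_f(\Q,\ad^0\ov\rho_\phi(2-k))\neq0$.

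We then return to the rings considered in \cite{BBK}. The symplectic deformation ring of a non-split extension is isomorphic to $\T^0$ if and only if the last Selmer group is one-dimensional (Theorem \ref{mazur}). We also find the exact condition under which the main theorem holds with $\GL_4$ in place of $\GSp_4$ (Proposition \ref{gl4}).

Our last results concern the Eisenstein ideal $J\subset\T^0$. Eisenstein congruences are known to bound the Selmer group in (b) from below; see \cite{Urban} and \cite[Corollary 5.7]{BBK}. We prove that its order is exactly $\#\T^0/J$. Under (c) we compute the minimal number of generators of $J$ (Theorem \ref{eis}). This allows us to verify (b) and (d) in the weight $26$ example of \cite{BBK}, where both were left open.

The proof is a patching argument in which the residual Frobenius at the auxiliary primes is not regular. Instead we make inertia a polynomial in Frobenius, and we rescale the off-diagonal blocks so that the residual image becomes large. This puts all irreducible deformations on one component of a patched space (Section \ref{fam}). Modularity spreads along that component from a point with vanishing adjoint Selmer group, and descends to level one (Section \ref{mod}). We use this twice: first to pass from a cusp form of auxiliary level (Section \ref{cong}) to one of level one, and then to reach every point of $R$. A local cohomology computation shows that $R$ has no torsion.

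Several ingredients come from earlier work. The graded ring of Section \ref{def} is modelled on \cite{BC, WE}. Killing dual Selmer groups with primes at which the residual representation is trivial goes back to \cite{HR}; see also \cite{FKP}. Patching near a point of characteristic zero is used in \cite{Pan, NT}, the Noether different appears in that context in \cite{Thorne}, and Galois groups are patched in \cite{DT}. The use of characters of order $\ell$ to change the level is inspired by \cite{Taylor}. The weight argument in Proposition \ref{flat} is familiar from geometric invariant theory \cite{HL}.

\section{Background and notation}

Let $\ell$ be a prime and fix $\ov\Q_\ell\cong\mathbf C$. Let $E/\Q_\ell$ be a finite extension with valuation ring $\Oo$, uniformizer $\lambda$ and residue field $\F$. Our results are insensitive to finite extensions of $E$, and we enlarge $E$ without comment. We write $G_S$ for the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. The cyclotomic character $\epsilon$ has Hodge-Tate weight $1$, and Frobenius elements are arithmetic. The $2\times2$ blocks of a $4\times4$ matrix are written $g=\left[\begin{smallmatrix}a_g&b_g\\c_g&d_g\end{smallmatrix}\right]$.

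Put $\Gamma_n=\Sp_{2n}(\Z)$. Fix an even $k\geq12$ and a normalized eigenform $\phi\in S_k(\Gamma_1)$, with Galois representation $\rho_\phi:G_\Q\to\GL_2(\Oo)$. The following is our only standing hypothesis.

\begin{assumption}\label{ass}
We have $\ell\geq2k-1$, and $\ov\rho_\phi|_{G_{\Q(\zeta_\ell)}}$ is absolutely irreducible.
\end{assumption}

For $\ell>2k-1$ it is enough that $\ov\rho_\phi$ be irreducible. Indeed, if the restriction is then reducible, we have $\ov\rho_\phi\cong\ov\rho_\phi\otimes\ov\epsilon^{(\ell-1)/2}$, and restricting to inertia shows that $\ell-1$ or $\ell+1$ divides $2k-2$.

The Klingen Eisenstein series $E^{2,1}_\phi\in M_k(\Gamma_2)$ is an eigenform with spin $L$-function $L(s,\phi)L(s-k+2,\phi)$, and the Siegel operator $\Phi$ sends it to $\phi$. Let $\T$ be the $\Oo$-algebra generated by the Hecke operators away from $\ell$ on $M_k(\Gamma_2)$, localized at the maximal ideal determined by $E^{2,1}_\phi$. Let $\T^0$, which may be zero, be its quotient acting on cusp forms. Let $\T^1$ be the Hecke algebra of $S_k(\Gamma_1)$ away from $\ell$, localized at $\phi$. All three are reduced, finite and flat over $\Oo$.

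Set $\nu=\epsilon^{2k-3}$ and
$$\rho_0=\begin{bmatrix}\rho_\phi&\\&\nu\,{}^t\!\rho_\phi^{-1}\end{bmatrix}:G_\Q\to\GSp_4(\Oo),\qquad\text{so that }\rho_0\cong\rho_\phi\oplus\rho_\phi(k-2).$$
Under $\rho_0$ the Lie algebra $\fg=\mathfrak{sp}_4(\Oo)$ is the direct sum of
$$\fg_z\cong\ad^0\rho_\phi,\qquad\fg_a\cong\Oo,\qquad\fg_b\cong\ad^0\rho_\phi(2-k),\qquad\fg_c\cong\ad^0\rho_\phi(k-2).$$
Here $\fg_b$ and $\fg_c$ are the upper right and lower left blocks, $\fg_a$ is spanned by $\diag(1,1,-1,-1)$, and $\fg_z$ consists of the block diagonal $X$ with $\tr a_X=0$. We write $X_z,X_a,X_b,X_c$ for the components of $X$, and $\ov\fg_*=\fg_*\otimes\F$. The Cayley transform $\Cay(X)=(1+X)(1-X)^{-1}$ is a bijection from the elements of $\mathfrak{sp}_4$ with topologically nilpotent entries to the $g\in\Sp_4$ such that $g-1$ has such entries. For a $2\times2$ matrix $m$ we have
\begin{equation}\label{cay}
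\det\Cay(m)-1=2\tr(m)/\det(1-m).
\end{equation}

Let $\ov\Pi$ be the image of $(\ov\rho_\phi,\ov\epsilon)$.

\begin{lemma}\label{grp}
\begin{enumerate}[(i)]
\item The four modules $\ov\fg_*$ are absolutely irreducible and pairwise non-isomorphic, and $H^1(\ov\Pi,\ov\fg_*(j))=0$ for all $j$.
\item There is a subgroup $H\subset\ov\Pi$ of order prime to $\ell$ on which $\ov\rho_\phi$ and $\ov\rho_\phi(k-2)$ are absolutely irreducible and non-isomorphic.
\item The second derived subgroup of $\ov\Pi$ contains an element at which $\tr\ov\rho_\phi$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
The projective image $P$ of $\ov\rho_\phi$ is not dihedral, since the only quadratic field unramified outside $\ell$ lies in $\Q(\zeta_\ell)$. It is generated by the conjugates of inertia at $\ell$, whose image has even order because $k-1$ is odd. So $P\neq A_4$. By Dickson's theorem $P$ is $S_4$, $A_5$, $\mathrm{PSL}_2(\F_{\ell^m})$ or $\mathrm{PGL}_2(\F_{\ell^m})$. In each case $\ad^0\ov\rho_\phi$ is absolutely irreducible, $\#P^{\rm ab}\leq2$, and the second derived subgroup contains a Klein four-group. This gives (iii).

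The kernel of $\ov\Pi\to P$ is central of order prime to $\ell$, and its image under $\ov\epsilon$ contains the squares. Since $\ell-1>2k-4$, the character $\ov\epsilon^{k-2}$ is non-trivial on this kernel. So the preimage of a Klein four-group satisfies (ii).

If $\ad^0\ov\rho_\phi\cong\ad^0\ov\rho_\phi(j)$, then $\ov\epsilon^j$ factors through $P^{\rm ab}$ and has order dividing $3$, so it is trivial. Thus the $\ov\fg_*$ are distinct. Finally, if $\ell\mid\#\ov\Pi$, then $\SL_2(\F_{\ell^m})$ has index prime to $\ell$ in $\ov\Pi$, and the vanishing of $H^1$ follows from \cite[Lemma 2.48]{DDT}.
\end{proof}

Let $\mu_1,\dots,\mu_4$ be the cocharacters of the diagonal torus of $\PGSp_4$ given by the weights of the standard representation of the dual group, numbered so that $\mu_1\mu_4=\mu_2\mu_3=1$. Then $\mu_1,\mu_2$ is a basis of the cocharacter lattice.

\begin{theorem}\label{gal}
Let $f$ be a Siegel cusp form of degree two, weight $k$ and level prime to $\ell$, generating an irreducible automorphic representation $\pi$ of $\PGSp_4$.
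\begin{enumerate}[(i)]
\item There is a semisimple $\rho_f:G_\Q\to\GSp_4(\ov E)$ with similitude $\nu$, crystalline at $\ell$ with Hodge-Tate weights $0,k-2,k-1,2k-3$. If $p\neq\ell$ and $\pi_p$ is unramified, then $\rho_f$ is unramified at $p$ and $\det(1-\rho_f(\Frob_p)X)$ is the spin Hecke polynomial.
\item Suppose that $q\neq\ell$ and that $\pi_q$ is a subquotient of the normalized induction of a character $\chi$ of the torus. Then the restriction of $\rho_f$ to the Weil group $W_q$ has semisimplification $\bigoplus_m(\chi\circ\mu_m)\nu^{1/2}$, via class field theory.
\item If $\rho_f|_{G_{\Q(\zeta_{\ell^\infty})}}$ is irreducible, then $H^1_f(\Q,\mathfrak{sp}(\rho_f))=0$.
\end{enumerate}
\end{theorem}

For (i) and (ii) see \cite{Weissauer}, \cite{Mok} and \cite[\S\S2.4, 2.7]{BCGP}. In (iii), $\pi$ has a cuspidal transfer to $\GL_4$ by \cite[\S2.9]{BCGP}, and one applies \cite[Theorem 1]{Thorne} to its base change to a suitable imaginary quadratic field. The references \cite{Mok, BCGP} use Arthur's classification for $\GSp_4$ \cite{GT}, and our results inherit this dependence.

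\section{Congruences}\label{cong}

In this section we produce a cusp form of auxiliary level that is congruent to $E^{2,1}_\phi$.

Integral cusp forms of level prime to $\ell$ are the sections of $\omega^k(-\partial)$ on a toroidal compactification over $\Oo$ of the Siegel threefold, where $\partial$ is the boundary. At a level that is not neat we add full level $3$ and take invariants under $\GSp_4(\F_3)$, a group of order prime to $\ell$.

Let $Q$ be a finite set of primes congruent to $1$ modulo $\ell$. Put $\mathsf G_Q=\prod_{q\in Q}\PGSp_4(\F_q)$. Let $\mathsf B_Q$ be its Borel subgroup, $\Delta_Q$ the maximal $\ell$-quotient of $\mathsf B_Q$, and $\mathsf B'_Q=\ker(\mathsf B_Q\to\Delta_Q)$. The group $\mathsf G_Q$ acts on the integral cusp forms of weight $k$, principal level $\prod_{q\in Q}q$ and trivial central character. Let $M_Q$ be the module of $\mathsf B'_Q$-invariants, localized at the maximal ideal determined by $E^{2,1}_\phi$ in the Hecke algebra away from $Q\cup\{\ell\}$. Thus $M_\emptyset$ is a faithful $\T^0$-module.

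\begin{lemma}\label{free}
The module $M_Q$ is free over $\Oo[\Delta_Q]$. It is non-zero if some non-zero cusp form modulo $\lambda$ of this level has the Hecke eigenvalues of $E^{2,1}_\phi$.
\end{lemma}

\begin{proof}
Add full level $3$. Let $X'\to X$ be the compactifications of levels $\mathsf B'_Q$ and $\mathsf B_Q$ for one smooth projective cone decomposition. Every unipotent element of $\mathsf B_Q$ lies in $\mathsf B'_Q$, so the map is unramified along the boundary and is an \'etale $\Delta_Q$-torsor. By \cite[Theorem 4.1]{LS}, the higher cohomology of $\omega^k(-\partial)\otimes\F$ vanishes at every neat level prime to $\ell$, provided $k\geq4$ and $\ell\geq3$. Hence cusp forms modulo $\lambda$ lift. Moreover, the \v Cech complex of an affine cover of $X$ is a finite right resolution of $H^0(X',\omega^k(-\partial))$ by flat $\Oo[\Delta_Q]$-modules. So this module is free, as is its direct summand $M_Q$.
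\end{proof}

Let $e'_q\in\Oo[\mathsf G_q]$ be the idempotent attached to $\mathsf B'_q$, and let $\mathrm N_Q=\sum_{\delta\in\Delta_Q}\delta$.

\begin{lemma}\label{idem}
There is an idempotent $e_q\in e'_q\Oo[\mathsf G_q]e'_q$ which commutes with $\mathrm N_q$ and projects the $\mathsf B_q$-invariants of any finitely generated $\Oo[\mathsf G_q]$-module onto its $\mathsf G_q$-invariants. For every character $\chi$ of $\Delta_q$ we have $e_q\Ind_{\mathsf B_q}^{\mathsf G_q}\chi\neq0$.
\end{lemma}

\begin{proof}
We have $[\mathsf G_q:\mathsf B_q]\equiv8\pmod\ell$. Let $\Theta=[\mathsf G_q:\mathsf B_q]^{-1}\sum_ge'_qge'_q$, summed over representatives of $\mathsf G_q/\mathsf B_q$. It acts on $\mathsf B_q$-invariants as the required projection, and so does the idempotent $e_q=\lim\Theta^{n!}$. By the Bruhat decomposition $\mathrm N_q$ is central in $e'_q\Oo[\mathsf G_q]e'_q$. The right $\Oo[\Delta_q]$-module $e_q\Oo[\mathsf G_q]e'_q$ is non-zero and projective, hence free, which gives the last claim.
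\end{proof}

We put $e_Q=\prod_{q\in Q}e_q$.

\begin{prop}\label{raise}
Let $L/\Q$ be a finite Galois extension. There is a prime $q\equiv1\pmod\ell$ such that $a(q;\phi)\equiv0\pmod\lambda$ and $M_{\{q\}}\neq0$, and such that $q$ is unramified in $L$ with Frobenius of order prime to $\ell$.
\end{prop}

\begin{proof}
Let $\mathcal E$ be a multiple of $E^{2,1}_\phi$ which is integral and non-zero modulo $\lambda$. We claim that $a(T;\mathcal E)$ is a unit for some $T>0$ (compare \cite{BoK}). If not, we may assume that $\Phi\mathcal E=\phi$. Restrict $\mathcal E$ to diagonal matrices and take the coefficient of $e^{2\pi iz_2}$. We get a form in $M_k(\Gamma_1)$ congruent to $\sum_{m\in\Z}e^{2\pi im^2z_1}$. Squaring gives a non-trivial congruence between forms of weights $2k$ and $1$ on $\Gamma_1(4)$. This is impossible, since the weights must agree modulo $\ell-1$ \cite[\S4.4]{Katz}.

Fix such a $T$. Let $K_T$ be the ring class field of the quadratic order attached to the primitive part of $T$. The field $K_T(\zeta_\ell)$ is metabelian over $\Q$. By Lemma \ref{grp}(iii), some element of $G_\Q$ fixes it and has trace zero in $\ov\rho_\phi$. These properties persist after taking $\ell$-th powers. So we can choose $q\nmid\det(2T)$, split completely in $K_T(\zeta_\ell)$, with $a(q;\phi)\equiv0$ and with the required behaviour in $L$. Powers of $q$ are $1$ modulo $\lambda$, so normalizations will not matter below.

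The cosets $\Gamma_2g\subset\Gamma_2\diag(1,1,q,q)\Gamma_2$ correspond to the Lagrangian planes $\mathsf L\subset\F_q^4$, by taking the row space of $g$. Write $\mathcal E_{\mathsf L}=\mathcal E|_kg$. For a Lagrangian $\mathsf H$ put
$$F_{\mathsf H}=\sum_{\dim(\mathsf L\cap\mathsf H)=1}\mathcal E_{\mathsf L}.$$
These forms are integral and are permuted by $\Gamma_2$. For $\mathsf H=\{(0,0,*,*)\}$ we get a form $F$ on $\Gamma_0(q)$ with the eigenvalues of $E^{2,1}_\phi$ away from $q$. It is the middle term in the usual formula for $T(q)$ \cite{Andrianov}, so
$$a(T;F)\equiv\sum a(q^{-1}T';\mathcal E)\pmod\lambda,$$
where $T'$ runs over the restrictions of $T$ to the sublattices of index $q$. Exactly two of the forms $q^{-1}T'$ are half-integral. Both are equivalent to $T$, because $q$ splits completely in $K_T$. Hence $a(T;F)\equiv2a(T;\mathcal E)\not\equiv0$.

It remains to show that $\Phi F_{\mathsf H}\equiv0$ for every $\mathsf H$, since then $F$ is cuspidal modulo $\lambda$ and Lemma \ref{free} applies. Let $\mathsf m$ be the line fixed by the Klingen parabolic. Choosing $g$ in that parabolic, we see that $\Phi\mathcal E_{\mathsf L}$ is a power of $q$ times one of the $q+1$ terms of $T(q)\Phi\mathcal E$. The term is indexed by the image of $\mathsf L\cap\mathsf m^\perp$ in $\mathsf m^\perp/\mathsf m$. Given a Lagrangian $\mathsf L_0\supset\mathsf m$, this image is $\mathsf L_0/\mathsf m$ exactly when $\mathsf L=\mathsf L_0$ or $\mathsf L\cap\mathsf L_0$ is a line other than $\mathsf m$. The number of such $\mathsf L$ meeting $\mathsf H$ in a line is $q^2$ if $\mathsf H=\mathsf L_0$, is $1$ if $\mathsf H\cap\mathsf L_0=\mathsf m$, and is $q$ otherwise. Therefore $\Phi F_{\mathsf H}\equiv a(q;\phi)\Phi\mathcal E\equiv0$.
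\end{proof}

\begin{corollary}\label{start}
For $q$ as in Proposition \ref{raise} there is an eigenform $f\in M_{\{q\}}$ such that $e_qf\neq0$ and such that inertia at $q$ acts in $\rho_f$ through four distinct characters of order $\ell$.
\end{corollary}

\begin{proof}
Choose a character $\chi$ of $\Delta_q$ such that the four $\chi\circ\mu_m$ are distinct and of order $\ell$. It occurs in $M_{\{q\}}\otimes E$ by Lemma \ref{free}, say in the automorphic representation $\pi$. No non-trivial Weyl element fixes $\chi$, so $\Ind_{\mathsf B_q}^{\mathsf G_q}\chi$ is irreducible and embeds in $\pi_q$. Now use Lemma \ref{idem} and Theorem \ref{gal}(ii).
\end{proof}

\section{Selmer groups and deformation rings}\label{def}

\subsection{Definitions}
For a lattice $V$ in a crystalline representation of $G_{\Q_\ell}$, let $Z^1_f(V)$ be the module of cocycles whose class lies in $H^1_f(\Q_\ell,V\otimes E)$. Suppose $V$ is a $G_{\{\ell\}}$-module and $N$ is $\Oo$, $\F$ or $E/\Oo$. Then $H^1_f(\Q,V\otimes N)$ consists of the classes in $H^1(G_{\{\ell\}},V\otimes N)$ that are represented at $\ell$ by an element of $Z^1_f(V)\otimes N$. For $N=E/\Oo$ this is the Selmer group of \cite{BlochKato}. We put
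$$d=\dim H^1_f(\Q,\ov\fg_z),\qquad s=\dim H^1_f(\Q,\ov\fg_b),\qquad s'=\dim H^1_f(\Q,\ov\fg_c).$$

A finite $\Z_\ell[G_{\Q_\ell}]$-module is \emph{Fontaine-Laffaille} if it is a subquotient of a lattice in a crystalline representation with weights in $[0,2k-3]$. Note that $2k-3\leq\ell-2$, so the theory of \cite{FL} applies. The class of such modules is closed under subquotients and finite sums. It therefore consists of the modules killed by a certain closed ideal $\mathfrak f\subset\Z_\ell[[G_{\Q_\ell}]]$. We call any representation killed by $\mathfrak f$ Fontaine-Laffaille.

For a finite set $S\ni\ell$, let $\Pi_S$ be the largest quotient of $G_S$ that is an extension of $\ov\Pi$ by a pro-$\ell$ group. More generally, let $\Pi$ be a topologically finitely generated profinite group with a surjection to $\Pi_{\{\ell\}}$ with pro-$\ell$ kernel, and with a lift $G_{\Q_\ell}\to\Pi$ of the natural map. Let $\Pi^{(0)}=\ker(\Pi\to\ov\Pi)$, and let $\Pi^{(j+1)}$ be the Frattini subgroup of $\Pi^{(j)}$. We lift $H$ to a subgroup of $\Pi$.

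\begin{definition}
A \emph{lift} is a continuous homomorphism $\Pi\to\GSp_4(\Lambda)$, with $\Lambda$ a complete local Noetherian $\Oo$-algebra, which reduces to $\ov\rho_0$, has similitude $\nu$ and is Fontaine-Laffaille on $G_{\Q_\ell}$. Let $\rho^\square$ be the universal lift, defined over $R^\square(\Pi)$. Let $R(\Pi)$ be the closed $\Oo$-subalgebra generated by the values of $\tr\rho^\square$. We put $R=R(\Pi_{\{\ell\}})$, and write $\fp_\phi$ for the prime of $R$ given by $\rho_0$.
\end{definition}

Let $\widehat A$ be the quotient of $R^\square(\Pi)$ classifying the lifts that equal $\rho_0$ on $H$. It is a quotient of the power series ring in the entries of $\rho^\square(\gamma)-\rho_0(\gamma)$, for $\gamma$ in a finite set of generators. Give weight $1$ to the upper right entries, weight $-1$ to the lower left entries, and weight $0$ to the others. All the defining relations are entries of matrix identities, so they are homogeneous. Let $A_n\subset\widehat A$ be the set of elements of weight $n$, and put
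$$A=\bigoplus_nA_n,\qquad B=A_1,\qquad C=A_{-1}.$$
Then $A_0$ is a complete local Noetherian ring, and $B$ and $C$ are finite $A_0$-modules which generate $A$. For $b\in B$ and $c\in C$ we have
\begin{equation}\label{torsor}
A[1/bc]=A_0[1/bc][b,b^{-1}].
\end{equation}

\begin{lemma}\label{graded}
\begin{enumerate}[(i)]
\item The natural map $R(\Pi)\to A_0$ is an isomorphism.
\item Let $\tau:G_S\to\GSp_4(\ov E)$ be continuous with similitude $\nu$, crystalline with weights in $[0,2k-3]$, and such that $\ov\tau^{\rm ss}\cong\ov\rho_0$. Then $\tau$ is conjugate to a lift for $\Pi_S$ over a finite extension of $\Oo$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every lift is conjugate to one that equals $\rho_0$ on $H$, so the map in (i) is injective. By Lemma \ref{grp}(ii), $\rho_0(\Oo[H])$ is the algebra of all block diagonal matrices. Hence each entry of a diagonal block, and each product of an upper right entry with a lower left entry, is an $\Oo$-linear combination of traces. These elements topologically generate $A_0$.

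In (ii), $\tau$ factors through $\Pi_S$, and after conjugation it equals $\rho_0$ on $H$. The entries and products just mentioned are then integral and congruent to those of $\rho_0$. After a ramified extension, conjugation by a suitable $\diag(x,x,1,1)$ puts both off-diagonal blocks in the maximal ideal.
\end{proof}

\subsection{A presentation}
Let $R_\ell$ be the universal ring for lifts of $\ov\rho_0|_{G_{\Q_\ell}}$, with weights defined in the same way. Write its universal lift as $\Cay(\Xi)\rho_0$.

\begin{lemma}\label{local}
We have $R_\ell=\Oo[[x_z,x_a,x_b,x_c]]$, where $x_a$ is one variable of weight $0$ and $x_z,x_b,x_c$ are tuples of variables of weights $0,1,-1$. The origin is $\rho_0$, and the tangent space there is $Z^1_f(\fg)$. We may arrange that $x_a=\Xi_a(\Frob_\ell)$ for a fixed Frobenius element. Then every $\Xi_a(\gamma)$ lies in the ideal generated by $x_a$ and the products $x_bx_c$.
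\end{lemma}

\begin{proof}
The corresponding ring for $\GL_4$ is a power series ring \cite[Lemma 2.4.1]{CHT}. The symplectic lifts are the fixed points of the involution
\begin{equation}\label{inv}
\rho\mapsto\nu\,\mathsf J^{-1}\,{}^t\!\rho^{-1}\mathsf J,
\end{equation}
where $\mathsf J$ is the matrix of the symplectic form. As $\ell$ is odd, $R_\ell$ is also a power series ring. A lift to $\Oo[\varepsilon]/\varepsilon^2$ is Fontaine-Laffaille exactly when it is crystalline, which gives the tangent space. Since $Z^1_f(\fg_a)$ consists of the unramified homomorphisms, $\Xi_a(\Frob_\ell)$ is part of a homogeneous system of coordinates.

At a point of characteristic zero with $x_a=x_b=x_c=0$, the lift $\rho$ is block diagonal and $a_\rho$ has Hodge-Tate weights $0$ and $k-1$. So $\epsilon^{1-k}\det a_\rho$ is unramified, and it is trivial by \eqref{cay}. Thus $\Xi_a(\gamma)\in(x_a,x_b,x_c)$. Since $\Xi_a(\gamma)$ has weight $0$, the last claim follows.
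\end{proof}

\begin{prop}\label{pres}
Let $\Pi=\Pi_{\{\ell\}}$. Then $s'\geq1$, and $\widehat A$ is the quotient of
$$\Oo[[z_1,\dots,z_d,b_1,\dots,b_s,c_1,\dots,c_{s'}]]$$
by $d$ relations of weight $0$, $s$ relations of weight $1$ and $s'-1$ relations of weight $-1$, some of which may be zero. The variables $z_i,b_i,c_i$ have weights $0,1,-1$, vanish at $\rho_0$, and form a minimal set of generators.
\end{prop}

\begin{proof}
We have $\ov\fg^H=\ov\fg_a$ and $H^1_f(\Q,\ov\fg_a)=0$. So the tangent space of $\widehat A$ is $H^1_f(\Q,\ov\fg)$, which gives the variables. Let $I$ be the ideal of relations and $\mathfrak n$ the maximal ideal of the power series ring. As $R_\ell$ is smooth, obstruction theory embeds $(I/\mathfrak nI)^\vee$ into the dual of the dual Selmer group of $\ov\fg$ (as in \cite[Lemma 2.2.11]{CHT}). Computing the obstruction with homogeneous set-theoretic lifts shows that a functional of weight $j$ lands in the summand attached to the weight $j$ part of $\ov\fg$.

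For $*=z,b,c$, the Greenberg-Wiles formula gives the dimension of the Selmer group of $\ov\fg_*$ minus that of its dual Selmer group. It is the number of positive Hodge-Tate weights of $\fg_*$, minus $\dim H^0(\mathbf R,\ov\fg_*)=1$. The three sets of weights are $\{1-k,0,k-1\}$, $\{3-2k,2-k,1\}$ and $\{-1,k-2,2k-3\}$. So the differences are $0$, $0$ and $1$. For $\ov\fg_a$ both groups vanish.
\end{proof}

Write the relations of weight $1$ as $\mathbf M\cdot{}^t(b_1,\dots,b_s)$, where $\mathbf M$ is an $s\times s$ matrix with entries of weight $0$. Then $\det\mathbf M\in R$ annihilates $B$.

\begin{lemma}\label{red}
\begin{enumerate}[(i)]
\item $R/BC\cong\T^1$.
\item For $N=\Oo$, $\F$ or $E/\Oo$ we have $\Hom_\Oo(B/\fp_\phi B,N)=H^1_f(\Q,\fg_b\otimes N)$, and likewise for $C$ and $\fg_c$.
\item The $\Oo$-module $B/\fp_\phi B$ is presented by $\mathbf M$ modulo $\fp_\phi$, and $C/\fp_\phi C$ has positive rank.
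\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R/BC=\widehat A/(B,C)$ classifies block diagonal lifts. It is therefore the Fontaine-Laffaille deformation ring of $\ov\rho_\phi$ for $G_{\{\ell\}}$. This ring is $\T^1$ by the minimal case of the modularity lifting theorem of \cite[\S3]{DFG}, which requires $\ell>k$ and the irreducibility in Assumption \ref{ass}. Both sides of (ii) classify the lifts to the square-zero extension $\Oo\oplus N$ that equal $\rho_0$ on $H$ and outside the upper right block (for $E/\Oo$, pass to the limit). Part (iii) follows from Proposition \ref{pres}.
\end{proof}

\section{Families of deformations}\label{fam}

Throughout this section we assume $s>0$, and we work in one of two cases.

\smallskip
\noindent\textbf{Case I.} $Q_0=\emptyset$, and $f$ is an eigenform in $M_\emptyset$.

\noindent\textbf{Case II.} $Q_0=\{q\}$, where $q$ and $f$ come from Corollary \ref{start} with $L$ the fixed field of $\Pi_{\{\ell\}}^{(1)}$. Then every class in $H^1(G_{\{\ell\}},\ov\fg_*)$ is trivial at $q$.

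\smallskip
We put $S=Q_0\cup\{\ell\}$.

\subsection{A patched Galois group}

\begin{lemma}\label{image}
The representation $\rho_f$ is irreducible, and the Zariski closure of $\rho_f(\ker\epsilon)$ is $\Sp_4$ or $\mathrm{Sym}^3\SL_2$.
\end{lemma}

\begin{proof}
If $\rho_f$ is reducible, it has a summand $r$ lifting $\ov\rho_\phi$, necessarily with Hodge-Tate weights $0$ and $k-1$. Then $\nu^{-1}\det r$ is $\epsilon^{2-k}$ times a character of finite order. So $\Frob_p$ has an eigenvalue of absolute value $p^{2-k}$ on $\wedge^2\rho_f\otimes\nu^{-1}$. But the local component at $p$ is unitary, which forces this absolute value to be at least $p^{-2}$.

Let $G$ be the Zariski closure of the image. The map $G_\Q\to G/G^0$ is crystalline with finite image, hence unramified at $\ell$. Inertia at $q$ has order $\ell>4$. So the transitive action of $G_\Q$ on the $G^0$-isotypic components is unramified everywhere, and there is only one component. The Hodge-Tate weights are distinct, so $G^0$ is irreducible. Its derived group is therefore one of the two groups named. Each is its own normalizer in $\Sp_4$, and $\ker\epsilon$ contains the commutator subgroup.
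\end{proof}

By the lemma we can choose $\gamma_1,\dots,\gamma_n\in\ker\epsilon\subset\Pi_S$ which represent every element of the image of $\ker\epsilon$ in $\Pi_S/\Pi_S^{(3)}$, and such that each $\rho_f(\gamma_i)$ has distinct eigenvalues. In Case II we also let $\gamma_0$ be a Frobenius element at $q$ and $\sigma_0$ a generator of tame inertia. Their images under $\rho_f$ commute. Replacing $\gamma_0$ by $\gamma_0\sigma_0$ if necessary, we may assume that $\rho_f(\gamma_0)$ has distinct eigenvalues too.

For each $N$ choose a set $Q_N$ of $n$ primes $q_{N,i}\notin S$ whose Frobenius elements agree with the $\gamma_i$ modulo $\Pi_S^{(N)}$. Then $q_{N,i}\equiv1\pmod{\ell^N}$. Let $\Pi_N=\Pi_{S\cup Q_N}$. We write $\gamma_i,\sigma_i\in\Pi_N$ for this Frobenius element and for a generator of inertia at $q_{N,i}$.

The number of generators of $\Pi_N^{(0)}$ is bounded independently of $N$. So for each $j$ there are only finitely many possibilities for $\Pi_N/\Pi_N^{(j)}$, together with its elements $\gamma_i,\sigma_i$, its maps from $G_{\Q_v}$ for $v\in S$, and its map to $\Pi_S/\Pi_S^{(j)}$. After passing to a subsequence, we obtain a group $\Pi_\infty$ with the same structures and compatible isomorphisms
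$$\Pi_\infty/\Pi_\infty^{(N)}\cong\Pi_N/\Pi_N^{(N)}.$$
In $\Pi_\infty$ the elements $\gamma_i$ and $\sigma_i$ commute for $i\geq1$. These $\sigma_i$ generate the kernel of $\Pi_\infty\to\Pi_S$ as a closed normal subgroup.

\subsection{A rescaled group}
By a \emph{test ring} we mean a Noetherian $\Oo[u,w]$-algebra $\Lambda$ that is complete for an ideal containing $\lambda$ and $u$, with quotient of finite type over $\F$. For $X\in\fg\otimes\Lambda$ put
$$\iota X=X_z+u^2X_a+uX_b+uwX_c.$$
Let $\cG(\Lambda)$ be the set of $X$ such that $X_z$ has topologically nilpotent entries, and write $[X]=\Cay(\iota X)$.

Suppose first that $uw$ is not a zero divisor. The matrices with $b_g\equiv0\ (u)$ and $c_g\equiv0\ (uw)$ form a ring, on which $g\mapsto a_g$ is multiplicative modulo $u^2$. By \eqref{cay}, the map $X\mapsto[X]$ is therefore a bijection onto the group of $g\in\Sp_4(\Lambda)$ such that $g-1$ has topologically nilpotent entries and
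\begin{equation}\label{dil}
b_g\equiv0\ (u),\qquad c_g\equiv0\ (uw),\qquad\det a_g\equiv1\ (u^2).
\end{equation}
This group and $\rho_0$ both normalize $\iota(\fg\otimes\Lambda)$. If $\epsilon(\gamma)=1$ and $g=[X]\rho_0(\gamma)$, then $g$ satisfies \eqref{dil}, so the upper left block of $g-g^{-1}$ has trace divisible by $u^2$. We can thus define $\kappa(X,\gamma)\in\fg\otimes\Lambda$ by
$$\iota\kappa(X,\gamma)=g-g^{-1}.$$

By specialization from the universal case, we get for \emph{every} test ring a group law on $\cG(\Lambda)$, an adjoint action of $\cG(\Lambda)\rtimes\Pi_\infty$ on $\fg\otimes\Lambda$, and a function $\kappa$ that is equivariant for conjugation. If $t$ is topologically nilpotent, then $t\kappa(X,\gamma)\in\cG(\Lambda)$ commutes with $(X,\gamma)$.

When $u=0$, expanding the Cayley transform shows that the elements with $X_z=0$ form a Heisenberg group, with law
\begin{equation}\label{heis}
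X*X'=X+X'+w\big([X_b,X'_c]+[X_c,X'_b]\big)_a.
\end{equation}
For such elements $\kappa(X,\gamma)=4X$ whenever $\rho_0(\gamma)=1$ in $\Lambda$.

\subsection{Local families}
Let $\Lambda_\ell$ be the completion of $\Oo[u,w,x_z,y_a,y_b,y_c]$ at $(\lambda,u,x_z)$. Substitute $x_a=u^2y_a$, $x_b=uy_b$ and $x_c=uwy_c$ in Lemma \ref{local}. By that lemma, the resulting representation is $[X^\ell]\rho_0$ for a cocycle $X^\ell:G_{\Q_\ell}\to\cG(\Lambda_\ell)$. Where $u=x_z=0$, this cocycle has the following description:
\begin{itemize}
\item $X^\ell_z=0$;
\item $X^\ell_b$ and $X^\ell_c$ are the general elements of $Z^1_f(\fg_b)$ and $Z^1_f(\fg_c)$, with coordinates $y_b$ and $y_c$;
\item $X^\ell_a$ is the unramified homomorphism $\Frob_\ell\mapsto y_a$, plus $w$ times a bilinear function of $y_b$ and $y_c$.
\end{itemize}
In Case I we put $\Lambda_S=\Lambda_\ell$.

In Case II, let $\gamma'$ be the prime-to-$\ell$ part of $\gamma_0\in\Pi_S$, and put $\varsigma=\rho_0(\gamma')$. Then $\varsigma^2=-1$, and $\varsigma$ also lies in $\fg_z$. Its centralizer in $\fg$ is $\Oo\varsigma\oplus\mathfrak h$, where $\mathfrak h\cong\mathfrak{sl}_2$ is the sum of $\fg_a$, a line in $\fg_b$ and a line in $\fg_c$. In suitable coordinates, an element $Y$ of $\mathfrak h\otimes\Lambda$ satisfies $(\iota Y)^2=u^2(u^2Y_a^2+wY_bY_c)$.

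Write the eigenvalues of $\rho_f(\sigma_0)$ on the $\sqrt{-1}$-eigenspace of $\rho_f(\gamma')$ as $\Cay(z_f\sqrt{-1}\pm\varpi)$, with $z_f,\varpi\in\lambda\Oo$. They are distinct $\ell$-th roots of unity, so $\varpi\neq0$ and $\ell\in\varpi^2\lambda\Oo$. Let $\Lambda_S$ be the completion of
\begin{equation}\label{hyp}
\Lambda_\ell[z,\theta_1,\theta_2,Y_a,Y_b,Y_c]\big/\big(\theta_2^2u^2(u^2Y_a^2+wY_bY_c)-\varpi^2\big)
\end{equation}
at $(\lambda,u,x_z,z)$. In this ring $uw$ is not a zero divisor and $\ell\in u^2\lambda\Lambda_S$. Consider the assignment
\begin{equation}\label{qfam}
\gamma_0\mapsto q^{(2k-3)/2}\varsigma\Cay(z\varsigma+\theta_1\iota Y),\qquad\sigma_0\mapsto\Cay(z_f\varsigma+\theta_2\iota Y),
\end{equation}
where $q^{1/2}\in1+\ell\Z_\ell$. The two matrices commute. The second has the characteristic polynomial of $\rho_f(\sigma_0)$, which divides $T^\ell-1$. So \eqref{qfam} defines a representation of $G_{\Q_q}$. Since $q\equiv1\pmod{u^2\lambda}$, it equals $[X^q]\rho_0$ for a cocycle $X^q:G_{\Q_q}\to\cG(\Lambda_S)$, and
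$$X^q(\gamma_0)\equiv\theta_1Y,\qquad X^q(\sigma_0)\equiv\theta_2Y\pmod{(\lambda,u,z)}.$$

\subsection{The global family}
For a test ring $\Lambda$ over $\Lambda_S$, consider the following data:
\begin{itemize}
\item a continuous cocycle $X:\Pi_\infty\to\cG(\Lambda)$;
\item for each $v\in S$, an element $k_v\in\cG(\Lambda)$ that conjugates $X^v$ to $X|_{G_{\Q_v}}$;
\item for $1\leq i\leq n$, a topologically nilpotent $t_i\in\Lambda$ with $X(\sigma_i)=t_i\kappa(X(\gamma_i),\gamma_i)$.
\end{itemize}
If $\Lambda$ is discrete, then $\cG(\Lambda)$ has a finite normal series with elementary abelian quotients. So any values on generators define a continuous cocycle of a free profinite group. The remaining conditions are closed. Hence these data are represented by a test ring $\cD$.

The representation $\rho_\cD=[X]\rho_0$ is induced by a continuous map $R^\square(\Pi_\infty)\to\cD$, and it satisfies
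\begin{equation}\label{poly}
\rho_\cD(\sigma_i)=\Cay\big(t_i(\rho_\cD(\gamma_i)-\rho_\cD(\gamma_i)^{-1})\big),\qquad1\leq i\leq n.
\end{equation}
Let $Z\subset\Spec\cD$ be the zero locus of the topologically nilpotent elements. It is of finite type over $\F$. At a point of $Z$, the cocycle $X$ factors through $\Pi_S/\Pi_S^{(2)}$ and takes values in the group \eqref{heis}. Let $Z^\circ\subset Z$ be the open subset where neither $X_b$ nor $X_c$ is a coboundary, where $(w,X_a)\neq0$, and, in Case II, where $\theta=(\theta_1,\theta_2)\neq0$.

\begin{lemma}\label{conn}
The scheme $Z^\circ$ is connected. In Case II it has a point with $\theta=(1,0)$.
\end{lemma}

\begin{proof}
We work over $\ov\F$ and use the following fact three times. Let $Z'$ be a connected variety and $V_0\subset V$ vector spaces. Let $Z''\subset Z'\times V$ be closed, with fibres that are linear subspaces strictly containing $V_0$. Then $Z''\setminus(Z'\times V_0)$ is connected, because its image in $Z'\times\mathbf P(V/V_0)$ is proper over $Z'$ with non-empty connected fibres.

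A point of $Z$ consists of $\theta$ and of the three vectors
$$v_b=(X_b,y_b,Y_b,(k_{v,b})_v),\quad v_c=(X_c,y_c,Y_c,(k_{v,c})_v),\quad v_a=(w,X_a,y_a,Y_a,(k_{v,a})_v).$$
(In Case I omit $\theta$ and $Y$.) For given $\theta\neq0$, the conditions on $v_b$ are linear and homogeneous. The solutions in which $X_b$ is a coboundary have $Y_b=0$, so they form a subspace independent of $\theta$. There are other solutions, since $s>0$ and the classes in $H^1_f(\Q,\ov\fg_b)$ are trivial at $q$. The same holds for $v_c$, since $s'>0$.

Given $\theta$, $v_b$ and $v_c$, the conditions on $v_a$ are linear and homogeneous by \eqref{heis}. The solutions with $(w,X_a)=0$ form the fixed subspace $V_0$ in which only the $k_{v,a}$ may be non-zero. We must find another solution.

Take $w=1$. The obstruction to completing $(X_b,X_c)$ to a cocycle lies in $H^2(G_S,\ov\F)$. It vanishes at each $v\in S$, because $X^v$ exists. An $S$-unit that is an $\ell$-th power at each $v\in S$ is an $\ell$-th power, so the obstruction vanishes by Poitou-Tate duality. Every homomorphism $G_{\Q_\ell}\to\ov\F$ is the sum of a global one and an unramified one. So we can meet the condition at $\ell$ by changing $X_a$ and $y_a$. This finishes Case I.

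In Case II, ignore the condition at $q$ for a moment. We may then also vary $Y_a$ freely, and add to $X_a$ a homomorphism of conductor $q$. This gives three dimensions modulo $V_0$, while the condition at $q$ consists of two linear equations.
\end{proof}

\begin{prop}\label{smooth}
The map $\Lambda_S\to\cD$ is formally smooth at every closed point of $Z^\circ$.
\end{prop}

\begin{proof}
Fix such a point, with residue field $\F'$ and cocycle $X$. Let $W=\fg\otimes\F'$, with $\Pi_S$ acting through $\gamma\mapsto(X(\gamma),\gamma)$. It has a filtration with successive quotients $\ov\fg_a$, $\ov\fg_b\oplus\ov\fg_c$ and $\ov\fg_z$, extended to $\F'$. For $\gamma\in\ker\epsilon$ put $\kappa_\gamma=\kappa(X(\gamma),\gamma)\in W$. Let $\Pi'=\Pi_S^{(0)}\cap\ker\epsilon$. On $\Pi'$ the cocycle $X$ is a homomorphism, and we let $\Pi''$ be its kernel.

\emph{Step 1: the $\kappa_\gamma$ span $W$.} Their span $W'$ is a submodule containing $X(\Pi')$. By Lemma \ref{grp}(i), the group $H^1(\Pi_S/\Pi',\ov\fg_b)$ vanishes, so $X_b|_{\Pi'}\neq0$. Likewise $X_c|_{\Pi'}\neq0$. Hence the span of $X(\Pi')$ maps onto $\ov\fg_b\oplus\ov\fg_c$.

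If $w\neq0$, it follows from \eqref{heis} that $X(\Pi')$ contains a non-trivial commutator, so $\ov\fg_a\subset W'$. If $w=0$, then $X_a$ is a non-zero homomorphism unramified at $\ell$. It cannot factor through $\Pi_S/\Pi'$, which is unramified outside $\ell$. So $\ov\fg_a$ is again a constituent of $W'$. Finally, the $z$-component of $\kappa_\gamma$ is $\ov\rho_0(\gamma)-\ov\rho_0(\gamma)^{-1}$, which is non-zero for some $\gamma$. The four constituents of $W$ are distinct, so $W'=W$.

\emph{Step 2: for each non-zero $\xi\in H^1(G_S,W^\vee(1))$ there is an $i\geq1$ with $\langle\xi(\gamma_i),\kappa_{\gamma_i}\rangle\neq0$.} Over $\ov\F$, the constituents of the Frattini quotient of $\Pi_S^{(0)}/\Pi''$ are Galois conjugates of the $\ov\fg_*$. None of them is a constituent of $W^\vee(1)$, as one sees from the dimension and the trace of complex conjugation. Together with Lemma \ref{grp}(i), this gives $H^1(\Pi_S/\Pi'',W^\vee(1))=0$.

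So $\xi(h)\neq0$ for some $h\in\Pi''$. By Step 1 there is a $\gamma$ with $\langle\xi(h),\kappa_\gamma\rangle\neq0$. We have $\kappa_{h\gamma}=\kappa_\gamma$ and $\xi(h\gamma)=\xi(h)+\xi(\gamma)$. Hence the function $\gamma\mapsto\langle\xi(\gamma),\kappa_\gamma\rangle$ is not identically zero on $\ker\epsilon$. It depends only on $\gamma$ modulo $\Pi_S^{(3)}$, which proves the claim.

\emph{Step 3: lifting.} Let $\Lambda'\to\Lambda$ be a small extension of finite local $\Lambda_S$-algebras with residue field $\F'$. The kernel of $\cG(\Lambda')\to\cG(\Lambda)$ is $W$. Let a $\Lambda$-point of $\cD$ above our point be given. For $N$ large, cocycles of $\Pi_\infty$ with values in $\cG(\Lambda)$ or $\cG(\Lambda')$ are the same as cocycles of $G_{S\cup Q_N}$, and $q_{N,i}-1$ kills $\cG(\Lambda')$.

Our cocycle has local lifts everywhere. At $v\in S$ we lift $k_v$ and use $X^v$. At $q_{N,i}$ we lift $t_i$ and the value at $\gamma_i$ arbitrarily, and define the value at $\sigma_i$ by the required formula. Changing these two choices moves the local lift by the subspace $L_i\subset H^1(\Q_{q_{N,i}},W)$ spanned by the unramified classes and by the class $\gamma_i\mapsto0$, $\sigma_i\mapsto\kappa_{\gamma_i}$.

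The annihilator of $L_i$ consists of the unramified $\xi$ with $\langle\xi(\gamma_i),\kappa_{\gamma_i}\rangle=0$. By Step 2, the dual Selmer group with these conditions, and with no condition at $S$, is zero. Poitou-Tate duality now shows that $H^2(G_{S\cup Q_N},W)$ injects into the sum of the local groups, and that
$$H^1(G_{S\cup Q_N},W)\to\bigoplus_{v\in S}H^1(\Q_v,W)\oplus\bigoplus_iH^1(\Q_{q_{N,i}},W)/L_i$$
is surjective. The first fact gives a global lift. The second allows us to modify it so that it is locally conjugate, under $W$, to lifts of the above form. After adjusting the $k_v$, we have a $\Lambda'$-point of $\cD$.
\end{proof}

Call a continuous map $\cD\to\cV$ to a complete discrete valuation ring a \emph{good point} if it kills the $t_i$ and sends the closed point of $\Spec\cV$ into $Z^\circ$.

\begin{lemma}\label{points}
There is a good point $x_f$ at which $\rho_\cD$ specializes to $\rho_f$. In Case I, let $\fp\in\Supp B$ be a prime of $R$ of dimension one, and suppose that $\fp\not\supset BC$ or $\fp=\fp_\phi$. Then $\fp$ lies under a good point.
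\end{lemma}

\begin{proof}
Let $R(\Pi_S)\to\cV$ be the normalization of the quotient by a one-dimensional prime not containing $BC$. This includes the prime of $\rho_f$. Let $\mathfrak r\subset\cV$ be the ideal generated by $BC$ and the elements $\det a_{\rho^\square(\gamma)}-\epsilon^{k-1}(\gamma)$ of $A_0$. After a ramified extension of $\cV$ we have $\mathfrak r=(u^2)$. By \eqref{torsor} we can extend the map to $A$ in such a way that $B$ generates $(u)$. Then $C$ generates $(uw)$ for some non-zero $w\in\cV$.

By \eqref{dil} the resulting lift is $[X]\rho_0$ for a cocycle $X$. The reductions of $X_b$ and $X_c$ are non-zero and vanish on $H$, so they are not coboundaries. If $w$ is not a unit, then some $X_a(\gamma)$ is a unit, by the definition of $u$. At $\ell$, the coordinates $x_a,x_b,x_c$ are divisible by $u^2,u,uw$, and we take $k_\ell=1$.

For $\rho_f$ in Case II, we can conjugate by an element of the pro-$\ell$ group $\cG(\cV)$ so that $\gamma'$ maps to $\varsigma$. Then $\sigma_0$ maps to $\Cay(z_f\varsigma+\iota Y_2)$ with $Y_2\in\mathfrak h\otimes\cV$ and $(\iota Y_2)^2=\varpi^2$. In particular $u^2$ divides $q-1$. So $\gamma_0$ maps to $q^{(2k-3)/2}\varsigma\Cay(z\varsigma+\iota Y_1)$ for some $z$ and some $Y_1\in\mathfrak h\otimes\cV$. Commuting elements of $\mathfrak{sl}_2$ are proportional. Hence $Y_j=\theta_jY$ with $\theta$ unimodular, as in \eqref{qfam}.

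Finally, suppose that $\fp=\fp_\phi$ lies in $\Supp B$. By Lemma \ref{red} there are cocycles $X_b$ and $X_c$ over $\Oo$, crystalline at $\ell$, whose reductions are not coboundaries. Put $u=0$, $w=1$, $x_z=0$ and $X_z=0$. We find $X_a$ and $y_a$ as in the proof of Lemma \ref{conn}, using $H^2(G_{\{\ell\}},\Oo)=0$. At this point $\rho_\cD=\rho_0$.
\end{proof}

\begin{corollary}\label{comp}
Let $\fQ\subset\ker x_f$ be a minimal prime of $\cD$. Then $\Spec\cD/\fQ$ contains $Z^\circ$. In Case I it contains every good point.
\end{corollary}

\begin{proof}
In Case I, $\cD$ is regular along $Z^\circ$ by Proposition \ref{smooth}. As $Z^\circ$ is connected, only one irreducible component meets it.

In Case II, the ring \eqref{hyp} is Cohen-Macaulay, and the reduced quotient of $\Lambda_S/u$ is the regular ring $\Lambda_S/(u,\lambda)$. By Proposition \ref{smooth}, the local rings of $\cD$ along $Z^\circ$ have the same properties, and $u$ is not a zero divisor in them. Localize at the specialization of $x_f$, and let $m$ be the dimension there. Then $\cD/\fQ$ has dimension $m$, so $\cD/(\fQ,u)$ has dimension at least $m-1$. But $\cD/(u,\lambda)$ is a domain of dimension $m-1$. Hence $\Spec\cD/\fQ$ contains the component of $\Spec\cD/(u,\lambda)$ through this point. That component contains $Z^\circ$, by the argument of Case I.
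\end{proof}

\section{Modularity}\label{mod}

\subsection{Propagation and level lowering}
We first recall a property of the different.

\begin{lemma}\label{jac}
Let $D$ be a finite $\Oo$-algebra and $R'$ a complete semi-local Noetherian $D$-algebra with finite residue fields of characteristic $\ell$. Let $M$ be an $R'$-module that is finite and free over $D$. Then for every $m\in M$,
$$\Fitt_0(\widehat\Omega_{R'/D})\,m\subset\sum_{\mu\in\Hom_{R'}(M,R')}\mu(m)M.$$
\end{lemma}

\begin{proof}
Let $I$ be the kernel of $R'\widehat\otimes_DR'\to R'$. The ideal $\Fitt_0(I)$ annihilates $I$, and it maps onto the Fitting ideal of $I/I^2=\widehat\Omega_{R'/D}$. Let $\beta\in\Fitt_0(I)$ have image $j$. Then $m\mapsto\beta(1\otimes m)$ is an $R'$-linear map from $M$ to the free module $R'\otimes_DM$. Its composite with $R'\otimes_DM\to M$ is multiplication by $j$.
\end{proof}

\begin{lemma}\label{hecke}
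The ring $R(\Pi_{Q\cup\{\ell\}})$ acts on $M_Q$, with $\tr\rho^\square(\Frob_p)$ acting as $T(p)$. For $q\in Q$ there are homomorphisms $\xi_{q,1},\dots,\xi_{q,4}$ from $W_q$ to the automorphisms of this module, all commuting with one another, such that
$$\tr\rho^\square|_{W_q}=\sum_m\xi_{q,m},\qquad\xi_{q,1}\xi_{q,4}=\xi_{q,2}\xi_{q,3}=\nu.$$
The values of $\xi_{q,1}$ and $\xi_{q,2}$ at a generator of tame inertia are given by a basis of $\Delta_q$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{gal}(i), Lemma \ref{graded}(ii) and the Chebotarev theorem, since the Hecke algebra is reduced. The normalized Hecke operators attached to dominant elements of the torus at $q$ are invertible over $\Oo$. They extend to an action of the torus, which on each $\pi_q$ is the action on the normalized Jacquet module \cite[\S2.4]{BCGP}. Compose it with $\mu_m$ and twist by $\nu^{1/2}$ to get $\xi_{q,m}$.

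On a principal series, $\sum_m\xi_{q,m}$ acts by the scalar $\sum_m(\chi\circ\mu_m)\nu^{1/2}$. This is clear after a generic unramified twist of $\chi$, for which the Jacquet module is semisimple, and it follows in general by specialization. Now apply Theorem \ref{gal}(ii).
\end{proof}

We keep the setting of Section \ref{fam}, and write $R_N=R(\Pi_N)$ for $N\leq\infty$. Let $\fa_N\subset R_N$ be the annihilator of $M_\emptyset$. Let $x_f:R_N\to\Oo$ be the map given by $\rho_f$, and $\fp_f$ its kernel.

\begin{prop}\label{key}
Let $\Lambda=\cD/\fQ$, with $\fQ$ as in Corollary \ref{comp}, and let $\rho$ be the image of $\rho_\cD$. Let $\fP$ be a prime of $\Lambda$ such that
\begin{equation}\label{small}
\rho(\sigma_i)-1\in\fP\Lambda_\fP[\rho(\gamma_i)]
\end{equation}
for all $i$, including $i=0$ in Case II. Then $\fa_\infty$ maps into $\fP$.
\end{prop}

\begin{proof}
Put $M_N=M_{Q_0\cup Q_N}$ and $e=e_{Q_0\cup Q_N}$. We have no bound for the rank of $M_N$ over $\Oo[\Delta_{Q_N}]$, so we shall patch ideals rather than modules.

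Let $\wt R_N$ be obtained from $R_N$ by adjoining $U_{im}$ and $V_{im}$, for $1\leq i\leq n$ and $1\leq m\leq4$, subject to
\begin{gather*}
\sum_mU_{im}^jV_{im}^{j'}=\tr\rho^\square(\gamma_i^j\sigma_i^{j'})\qquad(j,j'\geq0),\\
U_{i1}U_{i4}=U_{i2}U_{i3}=\nu(\gamma_i),\qquad V_{i1}V_{i4}=V_{i2}V_{i3}=1.
\end{gather*}
By Newton's identities it is finite over $R_N$. It is an algebra over $D=\Oo[[V_{i1}-1,V_{i2}-1]]$. For finite $N$ we replace it by its base change to the quotient $\Oo[\Delta_{Q_N}]$ of $D$. It then acts on $M_N$, by Lemma \ref{hecke}.

Write $\fm$ for the maximal ideal of $R_N$. For fixed $j$ and large $N$, we have $R_N/\fm^j=R_\infty/\fm^j$, because both are determined by $\widehat A$ modulo the $2j$-th power of its maximal ideal. Hence also $\wt R_N/\fm^j=\wt R_\infty/\fm^j$ for large $N$.

\emph{Step 1: some $j_f\in R_\infty\setminus\fp_f$ lies in $\Fitt_0(\widehat\Omega_{\wt R_\infty/D})$.} In $\wt R_\infty\otimes_{x_f}E$, the $U_{im}$ are the roots of a separable polynomial. So $V_{im}=1$ by Vandermonde's determinant, and this algebra is reduced. Since $\wt R_\infty$ is finite over $R_\infty$, it suffices to show that every continuous $D$-derivation of $\wt R_\infty$ at one of its points vanishes.

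By \eqref{torsor}, a non-zero multiple of such a derivation is induced on $R_\infty$ by a lift $\rho'$ of $\rho_f$ to $\Oo[\varepsilon]/\varepsilon^2$. For $i\geq1$, the matrix $\rho'(\sigma_i)$ commutes with $\rho'(\gamma_i)$, and $\tr((\rho'(\sigma_i)-1)\rho'(\gamma_i)^j)=0$ for all $j$. So $\rho'(\sigma_i)=1$, and $\rho'$ factors through $\Pi_S$. In Case II, the eigenvalues of $\rho'(\sigma_0)$ are distinct modulo $\varepsilon$, so each is fixed by $x\mapsto x^q$, and inertia at $q$ has finite image. Thus $\rho'$ defines a class in $H^1_f(\Q,\mathfrak{sp}(\rho_f))$. This group is zero by Theorem \ref{gal}(iii) and Lemma \ref{image}. So the derivation vanishes on $R_\infty$, and hence on the simple roots $U_{im}$.

\emph{Step 2: a non-zero ideal.} Let $\fc_N\subset\wt R_N$ be the ideal generated by the $\mu(eM_N)$, for $\mu\in\Hom_{\wt R_N}(M_N,\wt R_N)$. After passing to a subsequence, there is an ideal $\fc\subset\wt R_\infty$ that agrees with $\fc_N$ modulo $\fm^j$ for each $j$ and all large $N$. We claim that $\fc$ is non-zero at some point of $\wt R_\infty$ above $x_f$.

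Since $e_{Q_0}f\neq0$, there is an $x_f$-linear map $\psi:M_{Q_0}\to\Oo$ that is non-zero on $e_{Q_0}M_{Q_0}$. By Lemmas \ref{free} and \ref{idem}, the operator $e_{Q_N}\mathrm N_{Q_N}$ maps $M_N$ to $M_{Q_0}$, and maps $eM_N$ onto $e_{Q_0}M_{Q_0}$. So $\psi_N=\psi\circ e_{Q_N}\mathrm N_{Q_N}$ satisfies $\psi_N(eM_N)=\lambda^r\Oo$, with $r$ independent of $N$.

If the claim fails, then $\lambda^{r'}\fc\subset\fp_f\wt R_\infty$ for some $r'$, by the reducedness noted in Step 1. For fixed $j$ and large $N$, the Fitting ideals of differentials for $\wt R_N$ and $\wt R_\infty$ agree modulo $\fm^j$. So Lemma \ref{jac} gives $\lambda^{r'}j_feM_N\subset(\fp_f+\fm^j)M_N$. Applying $\psi_N$, we get $\lambda^{r+r'}x_f(j_f)\in\lambda^j\Oo$ for every $j$. This is a contradiction.

\emph{Step 3: level lowering.} For each $i$, including $i=0$ in Case II, define a matrix and a vector over $R_N$ by
$$\mathbf H_i=\big(\tr\rho^\square(\gamma_i^{j+j'})\big)_{0\leq j,j'\leq3},\qquad\mathbf y_i=\big(\tr\rho^\square((\sigma_i-1)\gamma_i^j)\big)_{0\leq j\leq3}.$$
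Put $\delta_i=\det\mathbf H_i$ and $(\tau_{ij})_j=\mathrm{adj}(\mathbf H_i)\mathbf y_i$. Let $\xi_1,\dots,\xi_4$ be the characters of Lemma \ref{hecke} at the corresponding prime, and let $\mathbf V=(\xi_m(\gamma_i)^j)_{j,m}$. On $M_N$ we have $\mathbf H_i=\mathbf V\,{}^t\mathbf V$ and $\mathbf y_i=\mathbf V(\xi_m(\sigma_i)-1)_m$. Hence
$$\delta_i(\xi_m(\sigma_i)-1)=\sum_j\tau_{ij}\xi_m(\gamma_i)^j.$$
Put $\delta=\prod_i\delta_i$, and let $\ft\subset R_N$ be the ideal generated by the $\tau_{ij}\prod_{i'\neq i}\delta_{i'}$. If $I_\Delta$ is the augmentation ideal of $\Oo[\Delta_{Q_0\cup Q_N}]$, we conclude that $\delta I_\Delta M_N\subset\ft M_N$.

By Lemma \ref{idem}, the norm $\mathrm N_{Q_0\cup Q_N}$ maps $eM_N$ into $M_\emptyset$. By Lemma \ref{free}, its kernel on $M_N$ is $I_\Delta M_N$. So $\fa_NeM_N\subset I_\Delta M_N$. Multiplying by $\delta e$ gives $\delta\fa_NeM_N\subset\ft eM_N$, and hence $\delta\fa_N\fc_N\subset\ft\fc_N$. In the limit,
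\begin{equation}\label{lower}
\delta\fa_\infty\fc\subset\ft\fc.
\end{equation}

\emph{Step 4: conclusion.} Let $\wt\Lambda$ be the domain, finite over $\Lambda$, generated by the eigenvalues of the $\rho(\gamma_i)$ and $\rho(\sigma_i)$ for $i\geq1$. Extend $x_f$ to $\wt\Lambda$. Number the eigenvalues $U_{im}$ of $\rho(\gamma_i)$ so that they specialize to the point found in Step 2, and let $V_{im}$ be the corresponding eigenvalues of $\rho(\sigma_i)$. The $U_{im}$ are permuted by inversion and have distinct specializations, so $U_{i1}U_{i4}=U_{i2}U_{i3}=1$. The symplectic form then gives the same relations for the $V_{im}$. We obtain a map $\wt R_\infty\to\wt\Lambda$ with $\fc\wt\Lambda\neq0$.

By \eqref{small} we can write $\rho(\sigma_i)-1=\sum_{j=0}^3p_{ij}\rho(\gamma_i)^j$ with $p_{ij}\in\fP\Lambda_\fP$. Then $\tau_{ij}=\delta_ip_{ij}$, so $\ft$ maps into $\delta\fP\Lambda_\fP$. Also $x_f(\delta)\neq0$, because $\delta_i$ is the discriminant of the characteristic polynomial of $\gamma_i$. Cancelling $\delta$ in \eqref{lower} gives $\fa_\infty\fc\wt\Lambda_\fP\subset\fP\fc\wt\Lambda_\fP$. The result follows from Nakayama's Lemma.
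\end{proof}

\begin{corollary}\label{supp}
If $s>0$, then $\T^0\neq0$, and the support of the $R$-module $B$ is contained in $\Spec\T^0$.
\end{corollary}

\begin{proof}
Work first in Case II. Let $\fP$ be a closed point of $Z^\circ$ with $\theta=(1,0)$. It lies on $\Spec\Lambda$ by Corollary \ref{comp}. Condition \eqref{small} holds for $i\geq1$ by \eqref{poly}. For $i=0$ we may use \eqref{qfam}. The characteristic polynomials of $\rho(\gamma_0)$ on the two eigenspaces of $\varsigma$ are coprime modulo $\fP$. So $\Lambda_\fP[\rho(\gamma_0)]$ contains $\varsigma$, hence $z\varsigma+\theta_1\iota Y$, hence $\iota Y$. Since $z_f,\theta_2\in\fP$, we get \eqref{small}. Thus $\fa_\infty$ is a proper ideal, that is, $M_\emptyset\neq0$.

We may therefore work in Case I. Every non-maximal prime of $R$ is an intersection of primes of dimension one, so it suffices to treat $\fp\in\Supp B$ of dimension one. If $\fp\supset BC$, then by Lemma \ref{red}(i) it comes from a newform $\phi'$ congruent to $\phi$. Replacing $\phi$ by $\phi'$ does not change $R$, $B$ or $\T^0$, so in this case we may assume that $\fp=\fp_\phi$. By Lemma \ref{points} and Corollary \ref{comp}, the prime $\fp$ lies under a prime $\fP$ of $\Lambda$ containing the $t_i$. Now \eqref{poly} and Proposition \ref{key} give the result.
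\end{proof}

\subsection{The integral statement}

\begin{prop}\label{flat}
The ring $R$ is finite and flat over $\Oo$. Multiplication by $\det\mathbf M$ induces a map $R/BC\to R$ that is injective modulo $\lambda$.
\end{prop}

\begin{proof}
By Lemma \ref{red}(i) we may assume $s>0$. We have $\Spec R=\Supp B\cup\Spec R/BC$, so Corollary \ref{supp} shows that $R/\lambda$ is Artinian. Thus $R$ is finite over $\Oo$.

Let $P$ be the Noetherian graded ring spanned by the homogeneous elements of $\F[[z,b,c]]$. Let $K$ be the Koszul complex over $P$ on the relations of Proposition \ref{pres}. It lies in degrees $[1-d-s-s',0]$, and $H^0(K)=A/\lambda$. The elements $z_i$ and $b_ic_j$ act nilpotently on its cohomology. So the Mayer-Vietoris triangle for local cohomology along the ideals $(b)$ and $(c)$ reads
\begin{equation}\label{mv}
R\Gamma_{(z,b,c)}K\to R\Gamma_{(b)}K\oplus R\Gamma_{(c)}K\to K\to.
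\end{equation}
We compute the parts of weight $0$.

The complex $R\Gamma_{(z,b,c)}P$ is concentrated in degree $d+s+s'$. So the first term of \eqref{mv} lies in degrees $\geq1$.

The complex $R\Gamma_{(c)}P$ is concentrated in degree $s'$ and has weights $\geq s'$. The generators of $K$ have weights $\geq1-s'$. So $R\Gamma_{(c)}K$ vanishes in weight $0$.

The complex $R\Gamma_{(b)}P$ is concentrated in degree $s$ and has weights $\leq-s$, and its part of weight $-s$ is $\F[[z]]$. A generator of $K$ can therefore contribute in weight $0$ only if it involves all the relations of weight $1$ and none of weight $-1$. So $(R\Gamma_{(b)}K)_0$ is the Koszul complex over $\F[[z]]$ on the $d$ relations of weight $0$. These cut out the Artinian ring $R/(BC,\lambda)$, so they form a regular sequence. Hence $(R\Gamma_{(b)}K)_0$ is $R/(BC,\lambda)$, placed in degree $0$.

It follows that $H^{-1}(K)_0=0$. This group surjects onto $R[\lambda]$, so $R$ is flat. It also follows that \eqref{mv} induces an injection $R/(BC,\lambda)\to R/\lambda$.

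To identify this injection, let $K'$ be the Koszul complex in which the relations $\mathbf Mb$ are replaced by $b$. Dualizing the natural map from the Koszul complex of $\mathbf Mb$ to that of $b$ gives a map $K'\to K$. It is multiplication by $\det\mathbf M$ in degree $0$. It is the identity on the generators involving all the relations of weight $1$, so it induces an isomorphism on $(R\Gamma_{(b)}(\cdot))_0$. Since $R\Gamma_{(b)}K'=K'$, our injection is multiplication by $\det\mathbf M$.
\end{proof}

The eigenforms belonging to $\T$ are the cusp forms belonging to $\T^0$ and the series $E^{2,1}_{\phi'}$ with $\phi'$ belonging to $\T^1$. (We cannot have $\ov\rho_{\phi'}\cong\ov\rho_\phi(k-2)$, as the determinants differ.) By Lemma \ref{graded}(ii), their Galois representations define a map $R\to\T$. It is surjective, because $\T$ is generated by the coefficients of the spin Hecke polynomials. We can now prove our main result.

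\begin{theorem}\label{main}
Under Assumption \ref{ass}, the map $R\to\T$ is an isomorphism, and it induces an isomorphism $R/(\det\mathbf M)\cong\T^0$. In particular:
\begin{enumerate}[(i)]
\item There is an eigenform in $S_k(\Gamma_2)$ congruent to $E^{2,1}_\phi$ if and only if $H^1_f(\Q,\ad^0\ov\rho_\phi(2-k))\neq0$.
\item Let $\tau:G_\Q\to\GSp_4(\ov\Q_\ell)$ be continuous, irreducible, unramified outside $\ell$ and crystalline at $\ell$ with Hodge-Tate weights in $[0,2k-3]$. If $\ov\tau^{\rm ss}\cong\ov\rho_\phi\oplus\ov\rho_\phi(k-2)$, then $\tau\cong\rho_f$ for an eigenform $f\in S_k(\Gamma_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{flat}, it suffices to show that $R\to\T$ is injective after localizing at each prime $\fp$ of the Artinian ring $R[1/\ell]$. If $\fp\notin\Supp B$, then $R_\fp=(R/BC)_\fp$ is a field corresponding to some $E^{2,1}_{\phi'}$, by Lemma \ref{red}(i). If $\fp\in\Supp B$, then $\fp=\fp_f$ for a cusp form $f$ of level one, by Corollary \ref{supp}. Step 1 of the proof of Proposition \ref{key} shows that $R$ has no non-zero derivation at $\fp$, so $R_\fp$ is again a field. Thus $R\cong\T$.

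The Galois representations of the cusp forms are irreducible, by the first paragraph of the proof of Lemma \ref{image}. So their primes lie in $\Supp B$, and $\det\mathbf M$ lies in the kernel of $\T\to\T^0$. That kernel has the same $\Oo$-rank as $\T^1$. By Proposition \ref{flat}, the ideal $(\det\mathbf M)$ is a saturated submodule of this rank, so the two coincide.

If $s=0$ then $\det\mathbf M=1$, so (i) follows from Corollary \ref{supp}. In (ii), the Hodge-Tate weights of $\tau$ are determined by $\ov\tau^{\rm ss}$. Hence the similitude of $\tau$ is $\nu$, and $\tau$ defines a point of $R$ by Lemma \ref{graded}(ii).
\end{proof}

\subsection{Non-split residual representations}
Let
$$\ov\rho=\begin{bmatrix}\ov\rho_\phi&*\\&\ov\rho_\phi(k-2)\end{bmatrix}:G_{\{\ell\}}\to\GSp_4(\F)$$
be non-split and Fontaine-Laffaille. Such a representation exists exactly when $s>0$. Let $R_{\ov\rho}$ be its universal symplectic Fontaine-Laffaille deformation ring with similitude $\nu$.

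\begin{theorem}\label{mazur}
If $s=1$, then $R_{\ov\rho}\cong\T^0$, and this ring is a complete intersection. If $s>1$, then $R_{\ov\rho}$ is not finite over $\Oo$.
\end{theorem}

\begin{proof}
We may normalize $\ov\rho$ and its deformations to equal $\rho_0$ on $H$. A homogeneous power series converges when its variables of weights $0$ and $-1$ are sent into the maximal ideal. So the normalized deformations to $\Lambda$ correspond to the maps $A\to\Lambda$ lifting the map $A\to\F$ given by $\ov\rho$. After a linear change of variables, the latter sends $b_1$ to $1$ and the other $b_i$ to $0$. The only remaining equivalence is conjugation by $\diag(x,x,x^{-1},x^{-1})$, which we use to make $b_1=1$. So $R_{\ov\rho}$ is the completion of $A/(b_1-1)$ at this point.

Its quotient by $(\lambda,z,c)$ is $\F[[b_2,\dots,b_s]]$, which proves the second claim. If $s=1$, then setting $b_1=1$ identifies $\Oo[[z,b_1c]]$ with $\Oo[[z,c]]$, and identifies $R/(\det\mathbf M)$ with $R_{\ov\rho}$. This ring has $d+s'$ generators and $d+s'$ relations. Now apply Theorem \ref{main}.
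\end{proof}

The deformations in \cite{BBK} are not required to be symplectic. Let $A'$ and $R'$ be the analogues of $A$ and $R$ for lifts with values in $\GL_4$.

\begin{prop}\label{gl4}
Suppose that $s>0$. The map $R'\to\T$ is an isomorphism if and only if
\begin{equation}\label{odd}
H^1_f(\Q,\ad^0\ov\rho_\phi)=H^1_f(\Q,\F(2-k))=H^1_f(\Q,\F(k-2))=0.
\end{equation}
In that case Theorems \ref{main} and \ref{mazur} hold with $\GL_4$ in place of $\GSp_4$.
\end{prop}

\begin{proof}
The involution \eqref{inv} acts on $A'$, preserving weights. Its $(-1)$-eigenspace on the tangent space is the Selmer group of
$$\mathfrak{gl}_4(\F)/\ov\fg\cong\F\oplus\ad^0\ov\rho_\phi\oplus\F(2-k)\oplus\F(k-2).$$
If \eqref{odd} holds, the involution is therefore trivial. So $A'=A$, and all the assertions follow.

Conversely, suppose that $R'\cong\T$, so that the involution is trivial on $R'$. A non-trivial first-order deformation $r$ of $\ov\rho_\phi$ would give a lift $r\oplus\ov\rho_\phi(k-2)$ whose trace is not fixed. So $d=0$. The proof of Proposition \ref{pres} then gives a minimal presentation of $A'$ in which all variables and relations have weight $\pm1$. The relations lie in $\fm\cdot(b)$ or in $\fm\cdot(c)$, where $\fm$ is the maximal ideal in weight $0$. Hence multiplication induces an isomorphism
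\begin{equation}\label{tensor}
(A'_1/\fm A'_1)\otimes(A'_{-1}/\fm A'_{-1})\cong A'_1A'_{-1}/\fm A'_1A'_{-1}.
\end{equation}
The two factors have $(+1)$-eigenspaces of dimensions $s>0$ and $s'>0$. So their $(-1)$-eigenspaces vanish. These are dual to the last two groups in \eqref{odd}.
\end{proof}

\section{Index and generators of the Eisenstein ideal}

Let $J\subset\T^0$ be the ideal generated by the $T(p)-(1+p^{k-2})a(p;\phi)$ for $p\neq\ell$. It is the image of $\fp_\phi$.

\begin{theorem}\label{eis}
Under Assumption \ref{ass} the following hold.
\begin{enumerate}[(i)]
\item The group $H^1_f(\Q,\ad^0\rho_\phi(2-k)\otimes E/\Oo)$ is finite, of order $\#\T^0/J$.
\item Suppose that $\phi$ is congruent to no other newform in $S_k(\Gamma_1)$. Then the minimal number of generators of $J$ is
$$\dim H^1_f(\Q,\ad^0\ov\rho_\phi(2-k))\cdot\dim H^1_f(\Q,\ad^0\ov\rho_\phi(k-2)).$$
\end{enumerate}
\end{theorem}

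\begin{proof}
Let $m\in\Oo$ be the image of $\det\mathbf M$ modulo $\fp_\phi$. By Theorem \ref{main} we have $\T^0/J=\Oo/m$. No cusp form has Galois representation $\rho_0$, so $m\neq0$. By Lemma \ref{red}, the Selmer group is dual to $B/\fp_\phi B$, which has order $\#\Oo/m$. This proves (i).

In (ii) we have $\T^1=\Oo$, so $d=0$ and $\fp_\phi=BC$. This ideal maps isomorphically onto $J$, because $E^{2,1}_\phi$ is the only non-cuspidal eigenform belonging to $\T$. The argument for \eqref{tensor} applies to $A$, and shows that $BC/\fm BC$ has dimension $ss'$.
\end{proof}

\begin{rem}
Part (ii) gives a converse to \cite[Corollary 7.3]{BBK}: when $\T^0\neq0$, the ideal $J$ is principal exactly when both Selmer groups are cyclic.

We also recover \cite[Theorem 6.20]{BBK}. We read its hypotheses as in the introduction of that paper, where cyclicity is imposed on the Selmer groups of both twists of the full adjoint representation. They then give \eqref{odd}, $s=s'=1$ and $\T^0/J=\F$. So the $\GL_4$-deformation ring is $\T^0$, and its maximal ideal $J$ is principal. Since this ring is flat and has an $\Oo$-point, it is $\Oo$.
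\end{rem}

\begin{example}
Let $k=26$ and $\ell\in\{163,187273\}$, and take $E=\Q_\ell$. The space $S_{26}(\Gamma_1)$ has dimension one. By \cite[Example 3.6 and Remark 6.21]{BBK}, the representation $\ov\rho_\phi$ is irreducible and $\T^0\neq0$.

There are two eigenforms in $S_{26}(\Gamma_2)$ that are not Saito-Kurokawa lifts. Both are rational, with $T(2)$-eigenvalues $-2^{13}\cdot3^2\cdot5\cdot7^2$ and $-2^9\cdot3^2\cdot5\cdot229$ \cite{Skoruppa}. These exceed the eigenvalue $-48(1+2^{24})$ of $E^{2,1}_\phi$ by
$$48\cdot163\cdot239\cdot421\qquad\text{and}\qquad48\cdot89\cdot187273$$
respectively. So for each of the two primes, $\T^0=\Z_\ell$ and $J=\ell\Z_\ell$. Theorem \ref{eis} gives
$$\#H^1_f(\Q,\ad^0\rho_\phi(-24)\otimes\Q_\ell/\Z_\ell)=\ell,\qquad\dim H^1_f(\Q,\ad^0\ov\rho_\phi(24))=1.$$
In \cite[Remark 6.21]{BBK} the first equality is deduced from the Bloch-Kato conjecture, and the second is left undecided.
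\end{example}

\begin{thebibliography}{99}

\bibitem{Akers} Akers, G. (2025). Galois deformation rings and modularity in the residually reducible case. \emph{Int. J. Number Theory}, 21:449--471.

\bibitem{ANT} Allen, P., Newton, J., and Thorne, J. (2020). Automorphy lifting for residually reducible $l$-adic Galois representations, II. \emph{Compos. Math.}, 156.

\bibitem{Andrianov} Andrianov, A. (1987). \emph{Quadratic forms and Hecke operators}. Grundlehren 286, Springer.

\bibitem{BC} Bella\"iche, J. and Chenevier, G. (2009). Families of Galois representations and Selmer groups. \emph{Ast\'erisque}, 324.

\bibitem{BBK} Berger, T., Brown, J., and Klosin, K. (2025). Klingen Eisenstein series congruences and modularity. \emph{Canad. J. Math.} Numbering as in arXiv:2501.10327.

\bibitem{BK13} Berger, T. and Klosin, K. (2013). On deformation rings of residually reducible Galois representations and $R=T$ theorems. \emph{Math. Ann.}, 355:481--518.

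\bibitem{BlochKato} Bloch, S. and Kato, K. (1990). $L$-functions and Tamagawa numbers of motives. In \emph{The Grothendieck Festschrift, Vol. I}, 333--400. Birkh\"auser.

\bibitem{BoK} B\"ocherer, S. and Kikuta, T. (2016). On mod $p$ singular modular forms. \emph{Forum Math.}, 28.

\bibitem{BCGP} Boxer, G., Calegari, F., Gee, T., and Pilloni, V. (2021). Abelian surfaces over totally real fields are potentially modular. \emph{Publ. Math. IH\'ES}, 134.

\bibitem{Calegari} Calegari, F. (2006). Eisenstein deformation rings. \emph{Compos. Math.}, 142:63--83.

\bibitem{CHT} Clozel, L., Harris, M., and Taylor, R. (2008). Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations. \emph{Publ. Math. IH\'ES}, 108:1--181.

\bibitem{DDT} Darmon, H., Diamond, F., and Taylor, R. (1997). Fermat's last theorem. In \emph{Elliptic curves, modular forms and Fermat's last theorem}. International Press.

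\bibitem{DFG} Diamond, F., Flach, M., and Guo, L. (2004). The Tamagawa number conjecture of adjoint motives of modular forms. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 37:663--727.

\bibitem{DT} Dotto, A. and Thorne, J. (2026). On the modularity of residually reducible Galois representations of rank 2. arXiv:2610.41764.

\bibitem{FKP} Fakhruddin, N., Khare, C., and Patrikis, S. (2022). Lifting and automorphy of reducible mod $p$ Galois representations over global fields. \emph{Invent. Math.}, 228.

\bibitem{FL} Fontaine, J.-M. and Laffaille, G. (1982). Construction de repr\'esentations $p$-adiques. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 15:547--608.

\bibitem{GT} Gee, T. and Ta\"ibi, O. (2019). Arthur's multiplicity formula for $\GSp_4$ and restriction to $\Sp_4$. \emph{J. \'Ec. polytech. Math.}, 6.

\bibitem{HL} Halpern-Leistner, D. (2015). The derived category of a GIT quotient. \emph{J. Amer. Math. Soc.}, 28.

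\bibitem{HR} Hamblen, S. and Ramakrishna, R. (2008). Deformations of certain reducible Galois representations, II. \emph{Amer. J. Math.}, 130.

\bibitem{Katz} Katz, N. (1973). $p$-adic properties of modular schemes and modular forms. In \emph{Modular functions of one variable III}, Lecture Notes in Math. 350. Springer.

\bibitem{LS} Lan, K.-W. and Suh, J. (2011). Liftability of mod $p$ cusp forms of parallel weights. \emph{Int. Math. Res. Not.}

\bibitem{Mok} Mok, C. P. (2014). Galois representations attached to automorphic forms on $\GL_2$ over CM fields. \emph{Compos. Math.}, 150.

\bibitem{NT} Newton, J. and Thorne, J. (2023). Adjoint Selmer groups of automorphic Galois representations of unitary type. \emph{J. Eur. Math. Soc.}, 25.

\bibitem{Pan} Pan, L. (2022). The Fontaine-Mazur conjecture in the residually reducible case. \emph{J. Amer. Math. Soc.}, 35.

\bibitem{Ribet} Ribet, K. (1976). A modular construction of unramified $p$-extensions of $\Q(\mu_p)$. \emph{Invent. Math.}, 34:151--162.

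\bibitem{SW97} Skinner, C. and Wiles, A. (1997). Ordinary representations and modular forms. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 94:10520--10527.

\bibitem{SW99} Skinner, C. and Wiles, A. (1999). Residually reducible representations and modular forms. \emph{Publ. Math. IH\'ES}, 89.

\bibitem{Skoruppa} Skoruppa, N.-P. (1992). Computations of Siegel modular forms of genus two. \emph{Math. Comp.}, 58.

\bibitem{Taylor} Taylor, R. (2008). Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations, II. \emph{Publ. Math. IH\'ES}, 108.

\bibitem{Thorne} Thorne, J. (2022). On the vanishing of adjoint Bloch-Kato Selmer groups of irreducible automorphic Galois representations. arXiv:2207.04925.

\bibitem{Urban} Urban, E. (2001). Selmer groups and the Eisenstein-Klingen ideal. \emph{Duke Math. J.}, 106:485--525.

\bibitem{WWE20} Wake, P. and Wang-Erickson, C. (2020). The rank of Mazur's Eisenstein ideal. \emph{Duke Math. J.}, 169:31--115.

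\bibitem{WE} Wang-Erickson, C. (2018). Algebraic families of Galois representations and moduli spaces. \emph{Math. Ann.}, 371.

\bibitem{Weissauer} Weissauer, R. (2005). Four dimensional Galois representations. \emph{Ast\'erisque}, 302:67--150.

\end{thebibliography}

\end{document}
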